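# Polynomial multiple recurrence for Wiener-Wintner systems and interval exchanges

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that multiple ergodic averages along arbitrary integer polynomials converge almost everywhere, over the integers and over the primes, in every Wiener-Wintner system of sufficiently high order. The systems covered include almost every interval exchange outside the rotation class, and an induced map of every non-atomic ergodic transformation. For these interval exchanges and observables of bounded variation, the convergence has a power rate outside a set of Hausdorff dimension less than one. We also prove the Furstenberg-Bergelson-Leibman conjecture for nilpotent actions with polynomial growth and a polynomial rate of weak mixing. Finally, we prove a return times theorem whose second system is an arbitrary nilpotent polynomial system. The conjecture for arbitrary systems is not settled here.

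**Contents.** 1. Introduction. 2. Preliminary. 3. Wiener-Wintner functions and correlations along cubes. 4. Examples. 5. Pointwise convergence of polynomial multiple ergodic averages. 6. Nilpotent actions and interval exchanges. 7. Return times theorem for nilpotent polynomial averages.

## 1. Introduction

### 1.1. Background and contents

Let $(X,\mu,T)$ be a measure-preserving system, let $f_1,\dots,f_\ell\in L^\infty(\mu)$, and let $P_1,\dots,P_\ell\in\mathbb Z[n]$. Bergelson [6] asked whether the averages

$$A_N=\frac1N\sum_{n=1}^N\prod_{i=1}^\ell f_i\circ T^{P_i(n)}\tag{1}$$

converge almost everywhere. The one-parameter Furstenberg-Bergelson-Leibman conjecture [7] predicts the same for

$$\frac1N\sum_{n=1}^N\prod_{i=1}^\ell f_i(g_i(n)x),\qquad g_i(n)=S_1^{p_{i1}(n)}\cdots S_m^{p_{im}(n)},\tag{2}$$

where $p_{ij}\in\mathbb Z[n]$ and the $S_j$ generate a nilpotent group. Norm convergence of (2) is a theorem of Walsh [32].

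For arbitrary systems, pointwise results restrict the iterates. Bourgain treated one polynomial [8] and two linear iterates [9]. Polynomials of distinct degrees were handled by Krause, Mirek and Tao [21] and by Kosz, Mirek, Peluse, Wan and Wright [19]. The case $\ell=1$ of (2) is due to Ionescu, Magyar, Mirek and Szarek [17] in step two, and to Song [28] in general. Recent preprints of OpenAI (see [26]) give three linear iterates in every system, and any number of linear iterates in mixing systems.

For arbitrary polynomials, pointwise results restrict the system. The classical cases are Kolmogorov systems (Derrien and Lesigne [11]) and nilsystems (Leibman [23]).

Assani [2] introduced Wiener-Wintner (WW) systems, in which a dense set of functions orthogonal to the Kronecker factor satisfies the uniform Wiener-Wintner theorem with a rate. Assani, Folks and Moore [3] defined WW systems of higher order. For these they proved pointwise convergence and a return times theorem with *linear* iterates. Their examples are Kolmogorov systems, classical skew products, and products of the two. Folks [13] studied further stability properties of the class.

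### 1.2. Goals and outline

We remove the restriction to linear iterates, and we enlarge the class of examples. Call $P_1,\dots,P_\ell$ *admissible* if every $P_i$ and every $P_i-P_j$ with $i\ne j$ is nonconstant. Likewise, call $g_1,\dots,g_\ell$ *admissible* if every $g_i$ and every $g_ig_j^{-1}$ with $i\neq j$ is nonconstant. Grouping factors reduces any family to an admissible one.

**Theorem 1.1.** *For all $\ell,D$ there is $k$ with the following property. In every WW system of order $k$, the averages (1) converge a.e. for all bounded $f_i$ and all $P_i$ of degree at most $D$. The same holds when $n$ runs over the primes. For admissible polynomials, the limit is unchanged if each $f_i$ is replaced by its conditional expectation on the Host-Kra-Ziegler factor $\mathcal Z_k$.*

The next theorem assumes a rate only for correlations of two functions. Roughly, an action is *tame* if it distorts a smoothness norm polynomially and is weakly mixing at a polynomial rate (Definition 4.1).

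**Theorem 1.2.** *For a tame action of a finitely generated torsion-free nilpotent group, the averages (2) converge a.e. for all bounded $f_i$. For admissible sequences the limit is $\prod_i\int f_i\,d\mu$.*

Interval exchanges have zero entropy, are never mixing [18], and are typically weakly mixing, so the polynomial results above for special systems do not apply to them. For a typical exchange, the linear case of (1) follows from rigidity [31] and a theorem of Assani [1].

**Theorem 1.3.** *Let $\pi$ be an irreducible permutation that is not of rotation class. For Lebesgue-a.e. choice of lengths, the interval exchange $T$ with permutation $\pi$ is a WW system of every order.*

*Moreover, for each admissible family $P_1,\dots,P_\ell$ there is $\delta>0$ such that the following holds. If the $f_i$ have bounded variation and $n_1<n_2<\cdots$ are positive integers with $n_j=O(j^{1+\delta})$, then*

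$$\frac1J\sum_{j=1}^J\prod_{i=1}^\ell f_i(T^{P_i(n_j)}x)=\prod_{i=1}^\ell\int f_i+O_x(J^{-\delta})$$

*for all $x$ outside a set of Hausdorff dimension less than one.*

**Theorem 1.4.** *Let $(X,\mu,T)$ be ergodic and non-atomic, and let $\varepsilon>0$. There is a set $\Omega$ with $\mu(\Omega)\ge1-\varepsilon$ whose induced map $T_\Omega$ is a weakly mixing WW system of every order.*

Thus every Kakutani class of such systems contains one in which all the averages (1) converge a.e.

**Theorem 1.5.** *For all $\ell,D,r$ there is $k$ with the following property. Let $(X,\mu,T)$ be a WW system of order $k$. Let $P_1,\dots,P_\ell$ be admissible, with $\deg P_i\le\deg P_1\le D$. Let the $f_i$ be bounded, with $f_1\perp L^2(\mathcal Z_k)$.*

*Then for a.e. $x$ the following holds. For every action of a nilpotent group of class at most $r$ on a probability space $(Y,\nu)$, all $g_i$ as in (2) with $\deg p_{ij}\le D$, and all $\phi_i\in L^\infty(\nu)$,*

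$$\lim_{N\to\infty}\frac1N\sum_{n=1}^N\prod_{i=1}^\ell f_i(T^{P_i(n)}x)\prod_{i=1}^\ell\phi_i(g_i(n)y)=0\qquad\text{for }\nu\text{-a.e. }y.$$

These results fall short of the general conjecture. Every proof uses a power rate on a dense set of functions, and some weakly mixing systems have no such rate (see [3, §4]).

The methods are elementary and have clear antecedents.

- The passage from a rate to pointwise convergence follows [2, 3].
- The inductions are quantitative forms of Bergelson's PET scheme [5] and Leibman's nilpotent version of it [22].
- Control of polynomial averages by Gowers norms appears in [20, 27, 29].
- Teräväinen [30] used Gowers uniformity of a weight to obtain pointwise convergence.
- Producing mixing by inducing goes back to Friedman and Ornstein [14]; see also de la Rue [10].

Section 3 relates the WW property to correlations along cubes. Section 4 constructs the examples and proves Theorem 1.4. Section 5 proves Theorem 1.1, Section 6 proves Theorems 1.2 and 1.3, and Section 7 proves Theorem 1.5.

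## 2. Preliminary

### 2.1. Notations and conventions

Transformations are invertible and preserve a standard probability measure. We write $[N]=\{1,\dots,N\}$ and $T^nf=f\circ T^n$, and we use $\mathbb E$ for averages over finite sets. The notation $a\ll b$ means $a\le Cb$.

Let $V_q=\{0,1\}^q$, and let $c$ be complex conjugation. For $h\in\mathbb Z^q$, a function $f$ and a sequence $w$, put

$$\Delta_hf=\prod_{\eta\in V_q}c^{|\eta|}T^{h\cdot\eta}f,\qquad \Delta_hw(n)=\prod_{\eta\in V_q}c^{|\eta|}w(n+h\cdot\eta).$$

We have $\Delta_{h'}\Delta_h=\Delta_{(h,h')}$. The number $|\int\Delta_hf\,d\mu|$ is unchanged if a coordinate of $h$ changes sign.

**Definition 2.1** (cf. [3]). For bounded $f$, let

$$W_k(f,N)=\mathbb E_{h\in[\lfloor\sqrt N\rfloor]^{k-1}}\Big\|\sup_t\big|\mathbb E_{n\in[N]}e^{2\pi int}T^n\Delta_hf\big|\Big\|_1^{2/3}.$$

We call $f$ a *WW function of order $k$* if $W_k(f,N)\ll N^{-\alpha}$ for some $\alpha>0$. An ergodic system is a *WW system of order $k$* if every element of $L^2(\mathcal Z_k)^\perp$ is an $L^2$-limit of such functions.

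This includes the $k$-th order systems of [3], of any power type and in any $L^p$.

### 2.2. Polynomial sequences in nilpotent groups

Let $G$ be a finitely generated torsion-free nilpotent group of class at most $r$. Let $\mathfrak g=\mathfrak g^1\supset\mathfrak g^2\supset\cdots$ be the lower central series of its Mal'cev Lie algebra.

Consider a sequence $g$ as in (2), with exponents of degree at most $D$. Replacing $g$ by $g(0)^{-1}g$, and the corresponding function $f$ by $f\circ g(0)$, we may assume $g(0)=e$. By the Baker-Campbell-Hausdorff formula, $\log g(n)$ is a polynomial of degree at most $R=rD$.

For $l\ge1$, let $\mathfrak p_l$ be the span of the maps $n\mapsto n^aZ$ with

$$a\ge1,\qquad Z\in\mathfrak g^b,\qquad (R+1)b-a\ge l.$$

Then $[\mathfrak p_l,\mathfrak p_{l'}]\subset\mathfrak p_{l+l'}$ and $[\mathfrak g,\mathfrak p_l]\subset\mathfrak p_{l+1}$, and $\mathfrak p_l=0$ for $l\ge(R+1)r$. The $G$-valued sequences with $\log g\in\mathfrak p_1$ therefore form a group $\mathcal P$, which contains all our normalized sequences.

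The *level* of a nontrivial $g\in\mathcal P$ is the largest $l$ with $\log g\in\mathfrak p_l$. Its *leading term* is the image of $\log g$ in $\mathfrak p_l/\mathfrak p_{l+1}$. The *weight* of a finite family is the vector whose $l$-th entry counts the distinct leading terms at level $l$. Weights are well ordered lexicographically. Put $g^h(n)=g(h)^{-1}g(n+h)$.

**Lemma 2.2.** *Let $g_1,\dots,g_\ell\in\mathcal P$ be nontrivial, and let $g_*$ be one of them with the largest level. For every $h$, the family $\{g_ig_*^{-1},\,g_i^hg_*^{-1}\}_{i\le\ell}$ lies in $\mathcal P$ and has smaller weight.*

*Proof.* Let $g$ have level $l$. Then $\log g(n+h)=Z+\rho(n)$, where $Z=\log g(h)$ and $\rho\in\log g+\mathfrak p_{l+1}$. Also $\log(e^{-Z}e^{Z+\rho})-\rho$ is a sum of brackets, each of which involves $\rho$, so it lies in $\mathfrak p_{l+1}$. Hence $g^h$ has the same level and leading term as $g$.

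Let $l_*$ be the level of $g_*$. Multiplication by $g_*^{-1}$ preserves leading terms at levels below $l_*$. At level $l_*$ it subtracts the leading term of $g_*$, which lowers the count there by one. ∎

### 2.3. Key estimates

We use four results from the literature.

**(R1)** For bounded $f$, the averages of $f(T^{P(n)}x)$ converge a.e. over the integers [8] and over the primes [25]. The averages (2) with $\ell=1$ converge a.e. [28, Theorem 1.1]. By dominated convergence, if $|f_j|\le1$ for $j\ne i$, then each of our multiple averages satisfies

$$\int\limsup_N|A_N|\,d\mu\le\|f_i\|_1.\tag{3}$$

The preprint [28] is needed only for the final approximation step in Theorem 1.2.

**(R2)** For an ergodic system, $\mathcal Z_k$ is an inverse limit of nilsystems [16].

**(R3)** The averages of a continuous function along a polynomial orbit in a nilmanifold converge for every starting point. This holds over the integers [23] and over the primes [12, 15].

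**(R4)** For $\pi$ as in Theorem 1.3 and a.e. choice of lengths, there is $\alpha>0$ such that

$$\mathbb E_{n\in[N]}\Big|\int T^nf\cdot f'-\int f\int f'\Big|\ll N^{-\alpha}\|f\|_{\rm Lip}\|f'\|_{\rm Lip}$$

for all Lipschitz $f,f'$. This is due to Avila, Forni and Safaee [4].

We also use van der Corput's inequality in the following form. If the $v_n$ lie in the unit ball of a Hilbert space and $1\le H\le N$, then

$$\|\mathbb E_{n\in[N]}v_n\|^2\ll\mathbb E_{h\in[H]}\big|\mathbb E_{n\in[N]}\langle v_n,v_{n+h}\rangle\big|+\frac1H+\frac HN.\tag{4}$$

**Lemma 2.3.** *Let $(v_n)$ be uniformly bounded functions on $X$, and let $0<\delta\le1$.*

*(a) If $\|\mathbb E_{n\in[N]}v_n\|_2\ll N^{-\delta}$, then $\mathbb E_{n\in[N]}v_n\to0$ a.e.*

*(b) Suppose that $\|\mathbb E_{n\in[N]}v_n\otimes\bar v_n\|_{L^2(\mu\times\mu)}\ll N^{-2\delta}$. If $n_1<n_2<\cdots$ are positive integers with $n_j\ll j^{1+\delta}$, then $\|\mathbb E_{j\in[J]}v_{n_j}\|_2\ll J^{-\delta/2}$.*

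*Proof.* (a) The norms are summable along $N_m=m^{\lceil2/\delta\rceil}$, and $N_{m+1}/N_m\to1$.

(b) Put $N=n_J$ and $F=\mathbb E_{j\in[J]}v_{n_j}$. Then

$$\|F\|_2^4\le\mathbb E_{j\in[J]}|\langle v_{n_j},F\rangle|^2\le\frac NJ\big\langle\mathbb E_{n\in[N]}v_n\otimes\bar v_n,\,F\otimes\bar F\big\rangle\ll J^{\delta}N^{-2\delta}\|F\|_2^2.$$

Since $N\ge J$, the claim follows. ∎

## 3. Wiener-Wintner functions and correlations along cubes

Put

$$\kappa_q(f,M)=\mathbb E_{h\in[M]^q}\Big|\int\Delta_hf\,d\mu\Big|,\qquad \kappa_s^*(f,M)=\sum_{q=1}^s\kappa_q(f,M).$$

These quantities are unchanged when $f$ is translated or conjugated. The next two lemmas compare them with $W_k$ in both directions.

**Lemma 3.1.** *If $|f|\le1$ and $f$ is a WW function of order $s+1$, then $\kappa_s^*(f,M)\ll M^{-\beta}$ for some $\beta>0$.*

*Proof.* Taking $t=0$ in Definition 2.1 gives $\kappa_s(f,M)\le W_{s+1}(f,M^2)$. The lower orders follow from

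$$\kappa_q(f,M)^2\le\mathbb E_{h\in[M]^q}\|\mathbb E_{n\in[M]}T^n\Delta_hf\|_2^2\le\frac1M+2\kappa_{q+1}(f,M).\qquad∎$$

**Lemma 3.2.** *If $|f|\le1$ and $M_1,\dots,M_{k+1}\le N^{1/4}$ are positive integers, then*

$$W_k(f,N)^6\ll_k\mathbb E_{h\in\prod_j[M_j]}\Big|\int\Delta_hf\,d\mu\Big|+\sum_j\frac1{M_j}.$$

*Proof.* Define

$$U(L_1,\dots,L_{k+1})=\mathbb E_{a,b\in\prod_j[L_j]}\int\Delta_{a-b}f\,d\mu.$$

If primes denote deletion of the $j$-th coordinate, then

$$U=\mathbb E_{a',b'}\|\mathbb E_{n\in[L_j]}T^n\Delta_{a'-b'}f\|_2^2.$$

Split $[L_j]$ into intervals of length $M_j$ and a remainder. This shows that replacing $L_j$ by $M_j$ lowers $U$ by at most $O(M_j/L_j)$. With $L=\lfloor\sqrt N\rfloor$ we obtain

$$U(2L,\dots,2L,N)\le U(M_1,\dots,M_{k+1})+O(N^{-1/4}).$$

The right side is at most a constant times the bound in the statement.

Next apply (4), with $H=L$, to the scalar sequence $e^{2\pi int}\Delta_hf(T^nx)$. The resulting bound does not depend on $t$. Integrating and using Jensen's inequality gives

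$$W_k(f,N)^6\ll\mathbb E_{h\in[L]^k}\|\mathbb E_{n\in[N]}T^n\Delta_hf\|_2^2+\frac1N.$$

For random $a,b\in[2L]^k$, each $h\in[L]^k$ equals $a-b$ with probability at least $(4L)^{-k}$. So the last average is at most $4^kU(2L,\dots,2L,N)$. ∎

## 4. Examples

### 4.1. Tame systems

For an element $g$ of a finitely generated group, let $|g|$ be one plus its word length.

**Definition 4.1.** An action of $G$ on $(X,\mu)$ is *tame* if it has an invariant algebra $\mathcal A$ of bounded functions with the following properties. The algebra contains the constants, is closed under conjugation, and is dense in $L^2$. It carries a norm such that, for some $K\ge1$ and $\alpha>0$:

- **(T1)** $\|f\|_\infty\le\|f\|=\|\bar f\|$ and $\|ff'\|\ll\|f\|\|f'\|$.
- **(T2)** $\|f\circ g\|\ll|g|^K\|f\|$.
- **(T3)** For every $g\ne e$,
$$\mathbb E_{n\in[N]}\Big|\int f\circ g^n\cdot f'\,d\mu-\int f\,d\mu\int f'\,d\mu\Big|\ll|g|^KN^{-\alpha}\|f\|\|f'\|.$$

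For $G=\mathbb Z$ it suffices to check (T3) for the generator, because the multiples of $q$ have density $1/q$.

**Theorem 4.2.** *A tame transformation is a weakly mixing WW system of every order.*

*Proof.* Weak mixing follows from (T3). Let $f\in\mathcal A$ have integral zero and $|f|\le1$. Fix $k$ and an integer $B$ with $B\alpha\ge2^{k+1}K+\alpha$. Put

$$M_1=\lfloor N^{1/(4B^k)}\rfloor,\qquad M_{j+1}=M_j^B,\qquad e_j=\mathbb E_{h\in\prod_{i\le j}[M_i]}\Big|\int\Delta_hf\,d\mu\Big|.$$

By (T3), $e_1\ll M_1^{-\alpha}$. For $h\in\prod_{i\le j}[M_i]$, conditions (T1) and (T2) give $\|\Delta_hf\|\ll M_j^{2^jK}$. Apply (T3) to $\Delta_hf$ and its conjugate. For $j\le k$ this gives

$$e_{j+1}\le e_j+O\big(M_j^{2^{j+1}K}M_{j+1}^{-\alpha}\big)\le e_j+O(M_1^{-\alpha}).$$

By Lemma 3.2, $f$ is a WW function of order $k$. Multiples of such functions are dense among the functions of integral zero. ∎

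### 4.2. Interval exchanges

**Proposition 4.3.** *An interval exchange satisfying the estimate in (R4) is tame, with $\mathcal A$ the functions of bounded variation.*

*Proof.* Use the norm $\|f\|=\sup|f|+\operatorname{Var}f$, which satisfies (T1). If $T$ exchanges $d$ intervals and $n\neq0$, then $T^n$ exchanges at most $d|n|$ intervals. Hence

$$\operatorname{Var}(f\circ T^n)\le\operatorname{Var}f+2d|n|\sup|f|,$$

which gives (T2).

Suppose $\|f\|\le1$. Averaging $f$ over windows of length $\theta$ changes it by $O(\theta)$ in $L^1$, and produces a $1$-bounded function of Lipschitz norm $O(1/\theta)$. By (R4), the left side of (T3) for $g=T$ is $O(\theta+\theta^{-2}N^{-\alpha})$ when $\|f\|,\|f'\|\le1$. Take $\theta=N^{-\alpha/3}$. ∎

### 4.3. Induced transformations

*Proof of Theorem 1.4.* Assume $\varepsilon<1/2$. Let $\xi_1,\xi_2,\dots$ be increasing finite partitions that generate the $\sigma$-algebra. Put $p_j=\varepsilon2^{-j}$ and $N_j=2^{100j}$.

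*Construction.* We choose sets $E_j$ inductively. Let $\zeta_j$ be the partition generated by $\xi_j,E_1,\dots,E_{j-1}$. Take a Rokhlin tower, and split it into columns according to the $\zeta_j$-name. Subdivide each column into subcolumns indexed by binary words, with relative measures given by the Bernoulli($p_j$) law. Let $E_j$ be the union of the levels marked $1$.

Then $\mu(E_j)\le p_j$. Take the tower tall enough and its complement small enough. The joint law of the $\zeta_j$-name and the $E_j$-name on $[0,N_j]$ is then within $1/N_j$, in total variation, of the law in which the second name is Bernoulli($p_j$) and independent of the first.

Put $\Omega=X\setminus\bigcup_jE_j$, so that $\mu(\Omega)\ge1-\varepsilon$. Sum the errors over $i\ge j$. On $[0,N_j]$, the joint law of the $\zeta_j$-name and all the $E_i$-names with $i\ge j$ is within $2/N_j$ of a law $\mathbb P_j$, under which the $E_j$-name is Bernoulli($p_j$) and independent of all the other names.

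*Correlations.* Let $\psi$ be $\xi_{j_0}$-measurable with $|\psi|\le1/2$, and put $f=\psi-\psi\circ T_\Omega$ on $\Omega$. Since $T_\Omega$ is ergodic, multiples of such $f$ are dense among the functions of integral zero. We claim that, in the induced system,

$$\kappa_q(f,M)\ll_{q,f}M^{-1/3}\quad\text{for every }q.\tag{5}$$

The case $q=1$ gives weak mixing. Lemma 3.2, with all $M_j=\lfloor N^{1/4}\rfloor$, gives the WW property of every order. So (5) proves the theorem.

Let $M$ be large, and let $j\ge j_0$ be the least index with $N_j\ge M^2$. Then $p:=p_j\gg M^{-1/50}$. Fix $h\in[M]^q$, put $n=\sum_ih_i$ and $m=\min_ih_i$, and suppose $m\ge2$. We have

$$\Delta_hf=F\cdot c^q\big(\psi\circ T_\Omega^n-\psi\circ T_\Omega^{n+1}\big),$$

where $F$ is a $1$-bounded function of the values $\psi\circ T_\Omega^i$ with $0\le i\le n-m+1$.

By Kac's formula, the $(n+1)$-st return to $\Omega$ occurs after time $N_j$ with probability $O(1/M)$. At this cost we may set $\psi\circ T_\Omega^i$ equal to zero whenever the $i$-th return occurs after $N_j$. At a further cost $O(1/N_j)$ we may compute under $\mathbb P_j$.

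Condition on $x\in\Omega$ and on all names except that of $E_j$. Let $y_0,y_1,\dots$ be the values of $\psi$ at the successive visits to $X\setminus\bigcup_{i\ne j}E_i$ during $[0,N_j]$, continued by zeros. The values of $\psi$ along the induced orbit then have the law of $(y_{R_i})_{i\ge0}$. Here $R_0=0$, and $R_i$ has independent increments, equal to $u\ge1$ with probability $p^{u-1}(1-p)$. Conditioning also on $R_0,\dots,R_{n-m+1}$ gives

$$\Big|\int\Delta_hf\,d\mu_\Omega\Big|\ll\sum_u\big|\mathbb P(R_m=u)-\mathbb P(R_{m-1}=u)\big|+\frac1M.$$

Since $\mathbb P(R_m=u)=\binom{u-1}{m-1}(1-p)^mp^{u-m}$, for $u\ge m-1$ we have

$$\frac{\mathbb P(R_m=u)}{\mathbb P(R_{m-1}=u)}=\frac{(u-m+1)(1-p)}{(m-1)p}.$$

The variable $R_{m-1}-m+1$ has mean $(m-1)p/(1-p)$ and variance $(m-1)p/(1-p)^2$. By Cauchy-Schwarz, the sum above is at most $((m-1)p)^{-1/2}$.

Thus $|\int\Delta_hf\,d\mu_\Omega|\ll(pm)^{-1/2}$, and this is trivial for $m=1$. The average of $m^{-1/2}$ over $h\in[M]^q$ is $O(M^{-1/2})$, which proves (5). ∎

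## 5. Pointwise convergence of polynomial multiple ergodic averages

### 5.1. A Bourgain bound for polynomial iterates

The estimates of this subsection hold in every system, for functions bounded by $1$. We first record how the linear estimate depends on the slopes.

**Lemma 5.1.** *Let $Q\in\mathbb N$, let $a_1,\dots,a_q$ be distinct nonzero integers with $|a_i|\le Q/2$, and let $M\le N$. Then*

$$\Big\|\mathbb E_{n\in[N]}\prod_{i=1}^qT^{a_in}f_i\Big\|_2^{2^q}\ll_q\frac1M+\frac MN+Q^q\kappa_q(f_1,QM).$$

*Proof.* Apply (4) with $H=M$. If $q=1$, the correlation at $h$ is $\int\Delta_{a_1h}f_1\,d\mu$. If $q>1$, composing with $T^{-a_qn}$ bounds its modulus by

$$\Big\|\mathbb E_{n\in[N]}\prod_{i<q}T^{(a_i-a_q)n}\Delta_{a_ih}f_i\Big\|_2.$$

Induction and Jensen's inequality give the stated bound with last term

$$\mathbb E_{h\in[M]^q}\Big|\int\Delta_{(b_1h_1,\dots,b_qh_q)}f_1\,d\mu\Big|,$$

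where the $b_j$ are $a_1,a_1-a_2,\dots,a_1-a_q$. Since $1\le|b_j|\le Q$, this term is at most $Q^q\kappa_q(f_1,QM)$. ∎

The *height* of a family of polynomials is the largest modulus of a nonconstant coefficient.

**Theorem 5.2.** *For all $\ell,D$ there are $s,B\in\mathbb N$ with the following property. Take an admissible family of at most $\ell$ polynomials, of height at most $H$, with $\deg P_i\le\deg P_1\le D$. If $2\le H\le M\le N$, then*

$$\|A_N\|_2^B\ll_{\ell,D}\frac1H+\frac MN+H^{Bs}\kappa_s^*(f_1,H^BM).\tag{6}$$

*Proof.* Translating the functions, we may assume $P_i(0)=0$. The weight of the family is $(\omega_D,\dots,\omega_1)$, where $\omega_e$ counts the distinct leading coefficients in degree $e$.

Suppose $d=\deg P_1\ge2$. If all the leading terms agree, let $P_*=P_1$. Otherwise let $P_*$ be a member of least degree whose leading term differs from that of $P_1$. In both cases $P_*$ has the least degree in the family.

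Put $P^h(n)=P(n+h)-P(h)$ and apply (4). The correlation at $h\in[H]$ equals

$$\mathbb E_{n\in[N]}\int\prod_iT^{P_i(n)-P_*(n)}f_i\cdot T^{P_i^h(n)-P_*(n)}\overline{T^{P_i(h)}f_i}\,d\mu.$$

Group the factors with equal polynomials, and remove the factor with the zero polynomial by Cauchy-Schwarz. What remains is the $L^2$-norm of an average along an admissible family with at most twice as many members. This family has three properties.

1. *Its weight is lexicographically smaller.* Indeed, $P_i^h$ and $P_i$ have the same leading term. Subtracting $P_*$ preserves the counts in degrees above $\deg P_*$, and lowers the count in degree $\deg P_*$ by one.

2. *The polynomial $P_1^h-P_*$ has the largest degree.* If all the leading terms agreed, it has degree $d-1$, and no new polynomial has larger degree. Otherwise it has degree $d$.

3. *For all but $O(1)$ values of $h$, the function attached to $P_1^h-P_*$ is exactly $\overline{T^{P_1(h)}f_1}$.* Indeed, $P_1^h=P_j^h$ forces $j=1$. Also $P_1^h=P_j$ holds for at most one $h$, because the coefficient of $n^{d-1}$ in $P_1^h$ is a nonconstant affine function of $h$.

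Discard the exceptional $h$ at a cost $O(1/H)$. Then repeat the step, with $P_1^h-P_*$ in the role of $P_1$ and with the same $H$.

The weights are well ordered, and only finitely many can occur at each stage. By König's lemma, we reach a linear family within $t=t(\ell,D)$ steps. This family has at most $s=2^t\ell$ members. Each step multiplies the height by $O_D(H^D)$, so the final height is at most $H^B/2$ for some $B=B(\ell,D)$. We may take $B\ge2^{s+t}$.

Let $\Theta$ be the right side of (6); we may assume $\Theta\le1$. By Lemma 5.1 with $Q=H^B$, every final average has norm $O(\Theta^{2^{-s}})$. Undoing a step takes a square root, and the errors $1/H+H/N$ are at most $\Theta$. Hence $\|A_N\|_2\ll\Theta^{2^{-s-t}}$. ∎

### 5.2. Application to pointwise characteristic factors

*Proof of Theorem 1.1.* We may assume that the family is admissible. Take $s$ from Theorem 5.2, and put $k=s+1$.

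*Step 1: a power bound in norm.* Suppose that, in some system, all the functions are bounded by $1$ and $\kappa_s^*(f_i,M)\ll M^{-\beta}$ for one index $i$. We claim that $\|A_N\|_2$ decays like a power of $N$.

If $P_i$ has the largest degree, use (6) with $M=\lfloor\sqrt N\rfloor$ and $H=\lfloor N^\theta\rfloor$, where $0<\theta<\min(1/2,\beta/(4Bs))$. Otherwise choose $P_j$ of largest degree. Expand one factor of $\langle A_N,A_N\rangle$ and compose with $T^{-P_j(n)}$ to get

$$\|A_N\|_2^2\le\Big\|\mathbb E_{n\in[N]}T^{-P_j(n)}\overline{A_N}\prod_{l\ne j}T^{P_l(n)-P_j(n)}f_l\Big\|_2.$$

This family is admissible, and $P_i-P_j$ has the largest degree in it. Since (6) is uniform in the other functions, the first case applies.

*Step 2: WW functions.* Let $f_i$ be a WW function of order $k$, scaled so that $|f_i|\le1$. For $T\times T$ we have $\kappa_s^*(f_i\otimes\bar f_i,M)\le\kappa_s^*(f_i,M)$. By Lemma 3.1, Step 1 applies in the product system.

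The $j$-th prime is $O(j^{1+\delta})$ for every $\delta>0$. So Lemma 2.3 shows that the averages tend to zero a.e., over the integers and over the primes.

*Step 3: general functions.* By (3) and density, the conclusion of Step 2 holds whenever some $f_i$ is orthogonal to $L^2(\mathcal Z_k)$. We may therefore replace each $f_i$ by its conditional expectation on $\mathcal Z_k$.

By (R2), these functions are $L^1$-limits of uniformly bounded continuous functions on nilsystem factors. For those, the averages converge by (R3), applied to the $\ell$-th power of the nilmanifold. Another use of (3) completes the proof. ∎

## 6. Nilpotent actions and interval exchanges

**Proposition 6.1.** *Consider a tame action of a group $G$ as in §2.2. For each weight $\omega$ and each $\ell$, there are $B,\delta>0$ with the following property. Let $(g_i)$ be a family of at most $\ell$ distinct nontrivial members of $\mathcal P$, of weight $\omega$, with $|g_i(n)|\le Q(1+|n|)^D$. If $f_i\in\mathcal A$, then*

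$$\Big\|\mathbb E_{n\in[N]}\prod_if_i\circ g_i(n)-\prod_i\int f_i\,d\mu\Big\|_2\ll Q^BN^{-\delta}\prod_i\|f_i\|.$$

*Proof.* We use induction on $\omega$, for all $\ell$ at once. The empty family is trivial. Subfamilies have weight at most $\omega$. So, after splitting each $f_i$ into its integral and the remainder, we may assume $\int f_i\,d\mu=0$ and $\|f_i\|\le1$.

Put $v_n=\prod_if_i\circ g_i(n)$, and let $h\in[H]$. Then

$$v_{n+h}=\prod_i(f_i\circ g_i(h))\circ g_i^h(n).$$

The sequences $g_i^h$ are distinct and nontrivial, because $(g^h)^{-h}=g$. The condition $g_i^h=g_j$ is polynomial of bounded degree in $h$, so it holds either for $O(1)$ values of $h$ or for all $h$. In the second case, taking $h=0$ gives $i=j$, and $g_i$ is a homomorphism. Discard the $O(1)$ exceptional values of $h$.

Grouping equal sequences, we can write

$$\langle v_n,v_{n+h}\rangle=\int\prod_\gamma F_\gamma\circ\gamma(n)\,d\mu,\qquad |F_\gamma|\le1,\qquad\|F_\gamma\|\ll(QH^D)^K.$$

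Substitute $g_*(n)^{-1}x$ for $x$, with $g_*$ as in Lemma 2.2. The factor $F_{g_*}$ no longer depends on $n$. The other sequences $\gamma g_*^{-1}$ are distinct and nontrivial, and their family has smaller weight. They satisfy the growth condition with $O(QH^D)$ in place of $Q$.

Only finitely many weights occur for families with at most $2\ell$ members. The inductive hypothesis therefore gives

$$\mathbb E_{n\in[N]}\langle v_n,v_{n+h}\rangle=\prod_\gamma\int F_\gamma\,d\mu+O\big((QH)^{B'}N^{-\delta'}\big).$$

If $g_1$ is not a homomorphism, then $F_{g_1}=f_1$, and the product vanishes. If it is a homomorphism, then $F_{g_1}=f_1\cdot\bar f_1\circ g_1(1)^h$ with $g_1(1)\ne e$. In that case (T3) bounds the average over $h$ of the modulus of the product by $O(Q^KH^{-\alpha})$. Now (4) yields

$$\|\mathbb E_{n\in[N]}v_n\|_2^2\ll Q^KH^{-\alpha}+(QH)^{B'}N^{-\delta'}+\frac1H+\frac HN.$$

Take $H$ to be a sufficiently small power of $N$. ∎

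*Proof of Theorem 1.2.* After normalizing and grouping factors, the sequences are distinct nontrivial members of $\mathcal P$. For $f_i\in\mathcal A$, apply Proposition 6.1 and Lemma 2.3(a). Then extend to bounded functions, one at a time, using (3). ∎

*Proof of Theorem 1.3.* The first assertion follows from Proposition 4.3 and Theorem 4.2.

The transformation $T\times T$ is also tame. Take the algebra $\mathcal A\otimes\mathcal A$ with the projective norm. It suffices to check (T1)–(T3) on elementary tensors, where they follow from the conditions for $T$.

Split each $f_i$ into its integral and the remainder. Apply Proposition 6.1 to $T\times T$, and then Lemma 2.3(b). We obtain $\delta_0,\gamma\in(0,1)$, depending only on $T$ and the polynomials, such that whenever $n_j\ll j^{1+\delta_0}$, the function

$$u_J=\mathbb E_{j\in[J]}\prod_iT^{P_i(n_j)}f_i-\prod_i\int f_i$$

satisfies $\|u_J\|_2\ll J^{-2\gamma}$. By (T1) and (T2), $\operatorname{Var}u_J\ll J^B$ for some $B$.

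Partition the interval into $\lceil J^{B+3\gamma}\rceil$ equal pieces. On at most $O(J^{B+\gamma})$ of them does $u_J$ oscillate by more than $J^{-\gamma}$. Any other piece that meets $\{|u_J|>2J^{-\gamma}\}$ lies inside $\{|u_J|>J^{-\gamma}\}$, a set of measure $O(J^{-2\gamma})$. So $O(J^{B+\gamma})$ pieces cover $\{|u_J|>2J^{-\gamma}\}$.

Put $\sigma=(B+2\gamma)/(B+3\gamma)<1$. The $\sigma$-th powers of the lengths of these pieces sum to $O(J^{-\gamma})$. This is summable along $J_m=m^b$, where $b=\lceil2/\gamma\rceil$. Hence, outside a set of $\sigma$-dimensional Hausdorff measure zero, $|u_{J_m}(x)|\le2J_m^{-\gamma}$ for all large $m$.

For $J_m\le J<J_{m+1}$ we have $|u_J-u_{J_m}|\ll J^{-1/b}$ everywhere. The theorem follows with $\delta=\min(\delta_0,1/b)$. ∎

**Remark 6.2.** Let $\deg P\ge2$, and apply the theorem to the families $P(n),P(n+1),\dots,P(n+q)$. It follows that $(T^{P(n)}x)_n$ is completely uniformly distributed for a.e. $x$. Our argument does not cover the rotation class, where the rate of weak mixing is only logarithmic [4].

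## 7. Return times theorem for nilpotent polynomial averages

**Lemma 7.1.** *For all $\ell,D,r$ there are $t,B\in\mathbb N$ with the following property. Let $(Y,\nu)$ and the $g_i$ be as in Theorem 1.5. If $|\phi_i|\le1$, $|w(n)|\le1$ and $H\le N$, then*

$$\Big\|\mathbb E_{n\in[N]}w(n)\prod_i\phi_i\circ g_i(n)\Big\|_2^B\ll\frac1H+\frac HN+\sum_{q=0}^t\mathbb E_{h\in[H]^q}\big|\mathbb E_{n\in[N]}\Delta_hw(n)\big|.\tag{7}$$

*The implied constant depends only on $\ell,D,r$.*

*Proof.* Lift the action to a free nilpotent group, which is torsion-free, and normalize the sequences. We prove (7) for all finite families in $\mathcal P$, by induction on the weight.

Factors with trivial sequences can be removed. If no factor remains, the term $q=0$ gives the bound. Otherwise apply (4), compose with $g_*(n)^{-1}$, and bound the integral by the $L^2$-norm. The correlation at $h$ is then at most the norm of an average of the same form, with $\Delta_hw$ in place of $w$, along the family of Lemma 2.2.

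That family has smaller weight and at most $2\ell$ members, so only finitely many weights occur. The inductive hypothesis and Jensen's inequality give (7), with $B$ doubled and $t$ increased by one. ∎

*Proof of Theorem 1.5.* Take $t$ from Lemma 7.1, and take $s=s(2^t\ell,D)$ from Theorem 5.2. Put $k=1+\max(s,\ell+t)$.

Suppose first that $f_1$ is a WW function of order $k$ and that $|f_i|\le1$ for all $i$. Put $w_x(n)=\prod_if_i(T^{P_i(n)}x)$ and $H=\lfloor N^\theta\rfloor$. We claim that, for small $\theta>0$, there is $\delta>0$ such that

$$\mathbb E_{h\in[H]^q}\int\big|\mathbb E_{n\in[N]}\Delta_hw_x(n)\big|\,d\mu(x)\ll N^{-\delta}\qquad(0\le q\le t).\tag{8}$$

*Case 1: $\deg P_1\ge2$.* The inner average is a multiple average along the polynomials $P_i(n+h\cdot\eta)$, which have height $O(H^D)$. For $(i,\eta)\ne(1,0)$, the difference $P_i(n+h\cdot\eta)-P_1(n)$ can be constant only if $\eta\ne0$ and $h\cdot\eta$ takes one particular value.

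So, outside a proportion $O(1/H)$ of the $h$, grouping factors leaves $f_1$ alone at $P_1$. Apply (6), with a constant multiple of $H^D$ as the height parameter and with $M=\lfloor\sqrt N\rfloor$. For small $\theta$, Lemma 3.1 gives (8).

*Case 2: all the $P_i$ are linear.* We may assume $P_i(n)=a_in$. Then

$$\Delta_hw_x(n)=\prod_i(\Delta_{a_ih}f_i)(T^{a_in}x).$$

Apply Lemma 5.1 with $M=H$ and $Q=2\max_i|a_i|$. We have

$$\mathbb E_{h\in[H]^q}\,\kappa_\ell(\Delta_{a_1h}f_1,QH)\ll\kappa_{\ell+q}(f_1,QH),$$

so Lemma 3.1 again gives (8).

Let $\Theta_N(x)$ be the right side of (7) for $w=w_x$. By (8), $\int\Theta_N^{1/B}d\mu$ decays like a power of $N$. Hence, for a large integer $b$,

$$\sum_m\Theta_{m^b}(x)^{1/B}<\infty\qquad\text{for a.e. }x.$$

This condition does not involve the second system. For every such $x$, (7) shows that the $L^2(\nu)$-norms of the averages are summable along $N=m^b$. So the averages tend to zero $\nu$-a.e. along this sequence. Since $(m+1)^b/m^b\to1$, they do so along all $N$.

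For general $f_1\perp L^2(\mathcal Z_k)$, choose WW functions $F_m$ with $\|f_1-F_m\|_1\le2^{-m}$. By (3), for a.e. $x$,

$$\limsup_N\mathbb E_{n\in[N]}|f_1-F_m|(T^{P_1(n)}x)\longrightarrow0\qquad(m\to\infty).$$

Intersect this set with the sets of full measure obtained for the $F_m$. On the intersection, the triangle inequality gives the conclusion for every second system. ∎

**Corollary 7.2.** *Let $(X,\mu,T)$ be a weakly mixing WW system of every order. Let the $P_i$ be admissible and the $f_i$ bounded. Then for a.e. $x$, and for every nilpotent polynomial system $(Y,\nu,(g_j))$ with bounded functions $\phi_j$,*

$$\mathbb E_{n\in[N]}\Big(\prod_if_i(T^{P_i(n)}x)-\prod_i\int f_i\,d\mu\Big)\prod_j\phi_j(g_j(n)y)\longrightarrow0\qquad\text{for }\nu\text{-a.e. }y.$$

*Proof.* All the factors $\mathcal Z_k$ are trivial. Split each $f_i$ into its integral and the remainder, and apply Theorem 1.5 to each resulting term. Its proof needs only upper bounds on the sizes of the two families. Finally, intersect the sets of full measure over the countably many triples $(\ell,D,r)$. ∎

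The corollary applies to Kolmogorov systems by [3], and to the systems of Theorems 1.3 and 1.4.

## References

1. I. Assani, *Multiple recurrence and almost sure convergence for weakly mixing dynamical systems*, Israel J. Math. 103 (1998).
2. I. Assani, *Wiener-Wintner dynamical systems*, Ergodic Theory Dynam. Systems 23 (2003).
3. I. Assani, J. Folks, R. Moore, *Higher order Wiener-Wintner systems: examples and applications*, arXiv:2402.17094.
4. A. Avila, G. Forni, P. Safaee, *Quantitative weak mixing for interval exchange transformations*, Geom. Funct. Anal. 33 (2023).
5. V. Bergelson, *Weakly mixing PET*, Ergodic Theory Dynam. Systems 7 (1987).
6. V. Bergelson, *Ergodic Ramsey theory: an update*, London Math. Soc. Lecture Note Ser. 228 (1996).
7. V. Bergelson, A. Leibman, *A nilpotent Roth theorem*, Invent. Math. 147 (2002).
8. J. Bourgain, *Pointwise ergodic theorems for arithmetic sets*, Publ. Math. IHÉS 69 (1989).
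9. J. Bourgain, *Double recurrence and almost sure convergence*, J. Reine Angew. Math. 404 (1990).
10. T. de la Rue, *L'ergodicité induit un type spectral maximal équivalent à la mesure de Lebesgue*, Ann. Inst. H. Poincaré Probab. Statist. 34 (1998).
11. J.-M. Derrien, E. Lesigne, *Un théorème ergodique polynomial ponctuel pour les endomorphismes exacts et les K-systèmes*, Ann. Inst. H. Poincaré Probab. Statist. 32 (1996).
12. T. Eisner, *Nilsystems and ergodic averages along primes*, Ergodic Theory Dynam. Systems 40 (2020).
13. J. Folks, *More stability and convergence results for higher-order Wiener-Wintner systems*, arXiv:2510.19082.
14. N. Friedman, D. Ornstein, *Ergodic transformations induce mixing transformations*, Adv. Math. 10 (1973).
15. B. Green, T. Tao, *The Möbius function is strongly orthogonal to nilsequences*, Ann. of Math. 175 (2012).
16. B. Host, B. Kra, *Nonconventional ergodic averages and nilmanifolds*, Ann. of Math. 161 (2005).
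17. A. Ionescu, Á. Magyar, M. Mirek, T. Szarek, *Polynomial averages and pointwise ergodic theorems on nilpotent groups*, Invent. Math. 231 (2023).
18. A. Katok, *Interval exchange transformations and some special flows are not mixing*, Israel J. Math. 35 (1980).
19. D. Kosz, M. Mirek, S. Peluse, R. Wan, J. Wright, *The multilinear circle method and a question of Bergelson*, preprint.
20. N. Kravitz, B. Kuca, J. Leng, *Quantitative concatenation for polynomial box norms*, preprint (2024).
21. B. Krause, M. Mirek, T. Tao, *Pointwise ergodic theorems for non-conventional bilinear polynomial averages*, Ann. of Math. 195 (2022).
22. A. Leibman, *Multiple recurrence theorem for measure preserving actions of a nilpotent group*, Geom. Funct. Anal. 8 (1998). See also [24] for PET with a distinguished function.
23. A. Leibman, *Pointwise convergence of ergodic averages for polynomial sequences of translations on a nilmanifold*, Ergodic Theory Dynam. Systems 25 (2005).
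24. A. Leibman, *Convergence of multiple ergodic averages along polynomials of several variables*, Israel J. Math. 146 (2005).
25. R. Nair, *On polynomials in primes and J. Bourgain's circle method approach to ergodic theorems II*, Studia Math. 105 (1993).
26. OpenAI, *Pointwise multiple ergodic averages for mixing transformations*, preprint (2026), github.com/openai/math.
27. S. Peluse, *Bounds for sets without polynomial progressions*, Forum Math. Pi 8 (2020).
28. H. Song, *Pointwise ergodic theorems on nilpotent groups of arbitrary step*, arXiv:2612.34171.
29. T. Tao, T. Ziegler, *The primes contain arbitrarily long polynomial progressions*, Acta Math. 201 (2008).
30. J. Teräväinen, *Pointwise convergence of ergodic averages with Möbius weight*, preprint (2024).
31. W. Veech, *The metric theory of interval exchange transformations I*, Amer. J. Math. 106 (1984).
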